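# The case of null vectors

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Funke and Kudla [FK3] attach a holomorphic theta series to an $N$-gon in the symmetric space of a lattice of signature $(m-2,2)$. They prove that it converges, and they identify its modular completion with the integral of the Kudla–Millson theta form over a spanning cell. The vectors defining their $N$-gon must be negative. The conjecture of Alexandrov, Banerjee, Manschot and Pioline [ABMP2] from which they start also allows rational null vectors, and they leave that case open.

In this note we settle it, for every coset of the lattice and for polyhedra of any combinatorial type in any signature $(p,q)$. The theorem of [FK3] does not carry over verbatim: the holomorphic series may diverge, and the completion acquires new terms. We show that the improper theta integral nevertheless always exists. It equals the mean value at the origin of a Jacobi theta series, which in general has a pole there, and it completes a generating series of regularized sums of linking numbers.

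### 1.1. Indefinite theta series

Let $L\subset L^\vee$ be a lattice in $V=L\otimes\mathbb R$, of signature $(p,q)$ with $q\ge1$. Put $m=p+q$ and $Q(x)=\frac12(x,x)$, and let $\mu\in L^\vee$. We write $v=\operatorname{Im}\tau$ and $\mathbf q=e(\tau)=e^{2\pi i\tau}$.

For $q=1$, theta series weighted by signs were studied by Göttsche and Zagier [GZ] and completed by Zwegers [Zw]. Completions for $q\ge2$ are due to [ABMP1], Nazaroglu [Na] and Westerholt-Raum [WR]. Null vectors are admitted in [ABMP1], [WR] and [Al], for kernels of cubical or tetrahedral type, but an elliptic variable is then kept away from the poles.

The approach through the theta form of [KM] covers compact cubes and simplices [Ku], [FK2], and compact $N$-gons and dodecahedra [FK3]. Non-compact cells were treated for $q=1$ in [FK1], and for fundamental domains in signature $(1,2)$ in [Fu], where the integral is Zagier's Eisenstein series. The behaviour of the theta form at the boundary is studied in [FM]. Zhang [Zh] considers the convergence of $N$-gon series with null vectors; see Section 3.1.

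### 1.2. $N$-gons with cusps

Let $q=2$ and $N\ge3$, and let $C_j$, $j\in\mathbb Z/N\mathbb Z$, be nonzero vectors. For a negative vector $C$ put $\underline C=|(C,C)|^{-1/2}C$. If $C_j$ is negative, let $x_{\perp j}$ be the projection of $x$ to $C_j^\perp$. With the sign conventions of [FK3], the conditions of [ABMP2] are:

* **(N1)** Each $C_j$ is negative, or is null and a positive multiple of a primitive vector $u_j\in L$.
* **(N2)** $C_j$ and $C_{j+1}$ span a negative plane if both are negative, and are orthogonal otherwise.
* **(N3)** $(C_{j-1\perp j},C_{j+1\perp j})>0$ if $C_j$ is negative, and $(C_{j-1},C_{j+1})>0$ if $C_j$ is null.

Put
$$\varepsilon(x)=\mathbf w+\sum_j\operatorname{sgn}(x,C_j)\operatorname{sgn}(x,C_{j+1}),\qquad \hat\varepsilon(x)=\mathbf w+\sum_jE_2(C_j,C_{j+1};\sqrt2\,x).$$
Here $\mathbf w$ is the constant that makes $\varepsilon$ vanish on negative vectors. The function $E_2$ is the generalized error function, in which a null vector contributes a sign factor (Section 2.3).

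Fix a negative $q$-plane $z_0$. Write $x=x_++x_-$ with $x_-\in z_0$ and $x_+\in z_0^\perp$, and put $x^*=x_+-x_-$ and $|x|^2=(x,x^*)$. Extend $|\cdot|$ to a hermitian norm on $V_{\mathbb C}$, with closed balls $\mathbb B_s$ about $0$. The *mean value* of a function $R$, integrable near $0$, is
$$\mathrm M[R]=\lim_{s\to0}\frac1{\operatorname{vol}\mathbb B_s}\int_{\mathbb B_s}R(\zeta)\,d\zeta ,$$
if the limit exists.

Let $\mathcal U$ contain one primitive lattice vector on each null line $\mathbb RC_j$. For a function $g$ on $\mu+L$, put $\Delta_ug(x)=g(x)-g(x-u)$ and $\Delta=\prod_{u\in\mathcal U}\Delta_u$. If $\Delta g$ decays exponentially, define
$$R_g(\zeta)=\frac{\sum_x\Delta g(x)\,e((x,\zeta))}{\prod_{u\in\mathcal U}\big(1-e((u,\zeta))\big)},\qquad \sum_x^{\rm reg}g(x)=\mathrm M[R_g].\tag{1.1}$$
This is the ordinary sum if $g$ itself decays exponentially.

In Section 2.2 we construct a chain $S$, the cone from $z_0$ over the $N$-gon, together with compact shrinkings $rS$ for $r<1$. By $\int_S$ we mean $\lim_{r\to1}\int_{rS}$. For $N$-gons our result is as follows.

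**Theorem 1.1.** *Assume (N1)–(N3). For every $\mu\in L^\vee/L$, the theta integral over $S$ exists and is a smooth modular form of weight $m/2$. It is given by*
$$\begin{aligned}4\int_S\theta_\mu(\tau,\varphi_{KM})={}&\sum_n\Big(\sum^{\rm reg}_{Q(x)=n}\hat\varepsilon(\sqrt v\,x)\Big)\mathbf q^n\\ &+\frac{\sqrt2}{\pi\sqrt v}\sum_{(i,j)}\frac{(\underline C_i,u_j^*)}{|u_j|^2}\sum_{x\in((\mu+L)\cap u_j^\perp)/\mathbb Zu_j}e^{-2\pi v(x,\underline C_i)^2}\,\mathbf q^{Q(x)},\end{aligned}\tag{1.2}$$
*where $(i,j)$ runs over the pairs with $i=j\pm1$, $C_i$ negative and $C_j$ null.*

*As $v\to\infty$, the coefficient of $\mathbf q^n$ tends to $\sum^{\rm reg}_{Q(x)=n}\lim_{t\to\infty}\hat\varepsilon(tx)$. These limits vanish for $n<0$ and grow at most polynomially.*

*If no vector of $\mu+L$ is orthogonal to a null $C_j$, the second line of (1.2) is absent, and $\sum\varepsilon(x)\mathbf q^{Q(x)}$ and $\sum\hat\varepsilon(\sqrt vx)\mathbf q^{Q(x)}$ converge termwise absolutely.*

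The result for general signature is Theorem 3.1. Its proof rests on an exact identity: shrinking the polyhedron is the same as averaging the Jacobi theta series against a Gaussian in the elliptic variable. Sections 4 and 5 contain the proof. In Section 6 we deduce Theorem 1.1 and give examples.

## 2. Some machinery

### 2.1. The theta form

Put $V_-=z_0$ and $V_+=z_0^\perp$, and orient $z_0$. Call a subspace *semi-negative* if $Q\le0$ on it. Its null vectors then form its radical. The semi-negative $q$-planes are the graphs of the maps $T:V_-\to V_+$ with $\|T\|\le1$, and we orient them by projection to $z_0$. They form a convex set $\overline D$, whose interior $D$ is the symmetric space.

The Mathai–Quillen form [MQ] of an oriented Euclidean bundle with metric connection is a closed Thom form with Gaussian decay along the fibres. It is natural, and it is multiplicative for orthogonal sums of bundles with connection. We scale it so that on the trivial line bundle it is $d\eta$, where
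$$\eta(t)=\sqrt2\int_0^te^{-2\pi s^2}ds .$$

Take the tautological bundle on $D$, with metric $-(\ ,\ )$ and connection $\operatorname{pr}_z\circ\, d$. Let $\Omega$ be the pullback of its Mathai–Quillen form to $V\times D$ under $(x,z)\mapsto-\operatorname{pr}_zx$, and let $\varphi^0_{KM}(x)$ be the restriction of $\Omega$ to $\{x\}\times D$. By the main theorem of Branchereau [Br], $e^{-\pi(x,x)}\varphi^0_{KM}(x)$ is the Kudla–Millson Schwartz form up to a nonzero constant. This fixes our normalization. By [KM], this Schwartz form has weight $m/2$, so that
$$\theta_\mu(\tau,\varphi_{KM})=\sum_{x\in\mu+L}\varphi^0_{KM}(\sqrt v\,x)\,\mathbf q^{Q(x)}$$
transforms with weight $m/2$, under the Weil representation if $L$ is even. "Modular" always refers to this transformation law.

### 2.2. Polyhedra

A *polyhedron* $\mathcal C$ consists of a finite family $(C_j)_{j\in J}$ in $V$ and an alternating function $\nu:J^q\to\mathbb Z$ such that:

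* **(P1)** $\sum_j\nu(j_1,\dots,j_{q-1},j)=0$ for all $j_1,\dots,j_{q-1}$.
* **(P2)** If $\nu(j_1,\dots,j_q)\ne0$, then $C_{j_1},\dots,C_{j_q}$ is a basis of a semi-negative $q$-plane.

Thus $J$ indexes the walls, and $\nu$ is the simplicial cycle dual to the boundary.

The sets $\sigma=\{j_1,\dots,j_q\}$ in (P2) are the *vertices*, and their subsets are the *faces*. We assume that every $j$ lies in a vertex. Put $d_\sigma=\pm\nu(j_1,\dots,j_q)$, the sign being the orientation of the basis. For a face $F$, let $W_F$ be the span of the $C_j$ with $j\in F$. Call $F$ *definite* if $W_F$ is negative definite.

If $F$ is a minimal non-definite face, the radical of $W_F$ meets each $W_{F\setminus j}$ trivially. It is therefore a line, spanned by a vector $\sum_{j\in F}\lambda_jC_j$ with all $\lambda_j\ne0$. These lines are the *cusps*. When they are rational, we let $\mathcal U$ contain one primitive lattice vector on each, and define regularized sums by (1.1). The negative $C_j$ need not be rational.

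The *link* of a definite face $F=\{j_1,\dots,j_k\}$ is the polyhedron in $W_F^\perp$ formed by $\nu(j_1,\dots,j_k,\cdot)$ and the projections of the $C_i$. We orient its planes $z'$ so that $[C_{j_1},\dots,C_{j_k},z']$ is positive. The vertex $\sigma\setminus F$ then has weight $d_\sigma$.

A *filling* of $\mathcal C$ is a system of piecewise smooth $(q-k)$-chains $S_{j_1\dots j_k}$ in $\overline D$, indexed by the ordered faces. We require that $S_{j_1\dots j_k}$ consist of planes containing $C_{j_1},\dots,C_{j_k}$, and that
$$\partial S_{j_1\dots j_k}=\sum_jS_{j_1\dots j_kj},\qquad S_{j_1\dots j_q}=\nu(j_1,\dots,j_q)\,[W_\sigma].$$
We write $S=S_\emptyset$.

The base point determines a filling. Let $T_F\in\overline D$ send $C_{j,-}$ to $C_{j,+}$ for $j\in F$, and vanish on the orthogonal complement of these vectors in $V_-$. In particular $T_\emptyset=0$. Using affine simplices, put
$$S_{j_1\dots j_k}=\sum_{j_{k+1},\dots,j_q}\nu(j_1,\dots,j_q)\,[T_{j_1\dots j_k},\,T_{j_1\dots j_{k+1}},\dots,T_{j_1\dots j_q}].\tag{2.1}$$
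In the boundary of this chain, the terms omitting an intermediate point cancel because $\nu$ is alternating. Those omitting the last point cancel by (P1). So (2.1) is a filling, and it is the one we use.

For $0<\epsilon<1$, let $\mathcal C_\epsilon$ be obtained by replacing each $C_j$ by $C_j-\epsilon C_j^*$. This replaces $T_F$ by $rT_F$, where $r=(1-\epsilon)/(1+\epsilon)$. Hence $\mathcal C_\epsilon$ has no cusps, and its chain is the compact chain $rS\subset D$.

### 2.3. Kernels

Choose a generic $y\in V$. For each vertex write $y\equiv\sum_{j\in\sigma}y_{\sigma j}C_j \pmod{V_+}$. For a face $F$, let $d_F$ be the sum of the $d_\sigma$ over the vertices $\sigma\supset F$ with $y_{\sigma j}>0$ for all $j\in\sigma\setminus F$. With $s_j=\operatorname{sgn}(x,C_j)$, put
$$\Lambda(x)=2^{-q}\sum_\sigma d_\sigma\prod_{j\in\sigma}(s_j+\operatorname{sgn}y_{\sigma j})=\sum_Fd_F\prod_{j\in F}\frac{s_j-1}2=\sum_F\omega_F\prod_{j\in F}s_j.\tag{2.2}$$
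These are identities of polynomials in the $s_j$, and the last one defines $\omega_F$. The first two expressions are modelled on the Lawrence–Varchenko and Brianchon–Gram formulas; compare the multi-polytopes of [HM].

**Lemma 2.1.** *The $d_F$ depend neither on $y$ nor on $z_0$. Moreover $\Lambda(x)=0$ if $Q(x)<0$.*

*Proof.* Let $|F|<q$. By (P1) and (P2), the affine simplices spanned by the $C_j$, $j\in\sigma\setminus F$, weighted by $\nu$, form a reduced cycle in the complement of $0$ in $V/(V_++W_F)$. The number $d_F$ counts its intersections with the ray through $y$, with signs. So $d_F$ is the degree of the cycle and is independent of $y$. For fixed generic $y$, it is unchanged by a small motion of $z_0$.

If $x$ is negative, we may thus take $z_0\ni x$ and $(x,y)<0$. Then $\sum_jy_{\sigma j}(x,C_j)<0$ for every $\sigma$, so each product in the first sum in (2.2) has a zero factor. ∎

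Taking $z_0\supset W_F$ shows that the face $G\setminus F$ of the link of $F$ has weight $d_G$. The weights of $\mathcal C_\epsilon$ are those of $\mathcal C$.

For a face $F$, let $(\xi_j)_{j\in F}$ be a centred Gaussian vector with the positive semidefinite covariance matrix $-(C_i,C_j)/4\pi$. Define
$$E_F(x)=\mathbb E\prod_{j\in F}\operatorname{sgn}\big((x,C_j)+\xi_j\big),\qquad\hat\Phi=\sum_F\omega_FE_F,\qquad\Phi(x)=\lim_{t\to\infty}\hat\Phi(tx).$$
The function $E_F$ is invariant under translation by $W_F^\perp$. For definite $F$ it is the generalized error function of [ABMP1], [Na] at $\sqrt2\,x$, and all its derivatives are bounded.

We have $\Phi(x)=\Lambda(x)$ unless $x$ is orthogonal to two negative vectors of one face. At such points $\Phi$ involves the angles of the polyhedron.

## 3. The main result

For $\zeta\in V_{\mathbb C}$ put $a=\operatorname{Im}\zeta/v$ and
$$\hat\vartheta_\mu(\tau,\zeta)=\sum_{x\in\mu+L}\hat\Phi\big(\sqrt v(x+a)\big)\,e((x,\zeta))\,\mathbf q^{Q(x)}.\tag{3.1}$$
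Let $1_n$ be the indicator function of $\{x\in\mu+L: Q(x)=n\}$.

**Theorem 3.1.** *Let $\mathcal C$ be a polyhedron with rational cusps in any signature $(p,q)$, and let $\mu\in L^\vee/L$.*

*(i) The series (3.1) converges absolutely and locally uniformly where $(x+a,u)\ne0$ for all $x\in\mu+L$ and $u\in\mathcal U$. This remains true with $\Lambda$ or $\Phi$ in place of $\hat\Phi$, and with a polynomial factor in $x$. The function $\hat\vartheta_\mu(\tau,\zeta)$ is locally integrable in $\zeta$ and transforms as a Jacobi form of weight $m/2$.*

*(ii) The limit*
$$\hat\vartheta_\mu(\tau):=\lim_{r\to1}\int_{rS}\theta_\mu(\tau,\varphi_{KM})$$
*exists and is a smooth modular form of weight $m/2$. Moreover*
$$\hat\vartheta_\mu(\tau)=\mathrm M\big[\hat\vartheta_\mu(\tau,\cdot)\big].$$

*(iii) For every $n$, the function $\Delta(1_n\Phi)$ has finite support, and*
$$A(n)=\sum^{\rm reg}_{Q(x)=n}\Phi(x)$$
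*exists. It vanishes for $n<0$ and grows at most polynomially. Hence $\vartheta_\mu(\tau)=\sum_nA(n)\mathbf q^n$ is holomorphic on the upper half plane.*

*(iv) The form $\hat\vartheta_\mu$ completes $\vartheta_\mu$: there is an absolutely convergent expansion*
$$\hat\vartheta_\mu(\tau)=\sum_nA(n,v)\,\mathbf q^n,\qquad A(n,v)=A(n)+O_n(v^{-1/2})\quad(v\to\infty).$$

**Corollary 3.2.** *(a) Suppose that no vector of $\mu+L$ is orthogonal to a cusp, as is the case when there are no cusps. Then*
$$\vartheta_\mu(\tau)=\sum_{x\in\mu+L}\Phi(x)\,\mathbf q^{Q(x)},\qquad\hat\vartheta_\mu(\tau)=\sum_{x\in\mu+L}\hat\Phi(\sqrt v\,x)\,\mathbf q^{Q(x)},$$
*and both series converge termwise absolutely.*

*(b) If all the $C_j$ are null, then $\vartheta_\mu=\hat\vartheta_\mu$ is a holomorphic modular form of weight $m/2$, for every $\mu$.*

**Remark 3.3.** (a) Suppose that all $(x,C_j)\ne0$. By Proposition 4.1 and the Thom property, $\Phi(x)$ is the intersection number of $rS$ with $D_x=\{z\in D:z\perp x\}$ for $r$ near $1$. This is the linking number of $\partial(rS)$ with $D_x$.

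(b) Rationality of the cusps cannot be dropped. For an anisotropic lattice of signature $(1,1)$, the theta form is periodic on $D\simeq\mathbb R$, and its period is Hecke's theta series of weight one. Whenever this is nonzero, the integral over a half-line diverges.

(c) In general $\vartheta_\mu$ and $\hat\vartheta_\mu$ depend on $z_0$, which determines how $S$ approaches the boundary; see Section 6.3. The integral is an improper one, and we make no claim about its absolute convergence.

### 3.1. Comparison with [ABMP2] and [Zh]

For $N$-gons, part (i) gives the convergence and completion conjectured in Appendix C of [ABMP2], null vectors included, once the constant $\mathbf w$ of [FK3] is added. Some condition on $a$ is necessary. Theorem 1.1(1) of the arXiv version of [Zh] asserts absolute convergence at $\zeta=0$ for all $\mu$ under (N1)–(N3), but Section 6.3 gives a counterexample. Parts (ii)–(iv) hold without any condition on $\mu$.

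## 4. Proofs

We start with compact polyhedra. Induction over the faces is the method of [FK2] and [FK3].

**Proposition 4.1.** *If $\mathcal C$ has no cusps, then $\int_S\varphi^0_{KM}(x)=\hat\Phi(x)$ for every filling in $D$ and every $x\in V$.*

*Proof.* Call the integral $I(x)$. We use induction on $q$. For $q=0$ both sides equal $d_\emptyset$.

Over the planes containing $C_j$, the tautological bundle splits, with its connection, into the trivial line $\mathbb RC_j$ and the tautological bundle of $C_j^\perp$. There $\Omega=d\eta((x,\underline C_j))\wedge\Omega_j$, where $\Omega_j$ is the form for $C_j^\perp$, pulled back by $x\mapsto x_{\perp j}$. The chains $S_{jj_2\dots j_k}$ fill the link of $j$; let $\hat\Phi_j$ be the kernel of this link. Stokes' theorem on the product of a path in $V$ with $S$, together with the induction hypothesis, gives
$$dI=\sum_j\hat\Phi_j(x_{\perp j})\,d\eta((x,\underline C_j)).\tag{4.1}$$

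On the other hand, $E_F(x)$ is the expectation of $\prod_{j\in F}\operatorname{sgn}(x+\xi,C_j)$, where $\xi\in W_F$ has density proportional to $e^{2\pi(\xi,\xi)}$. Differentiating the $j$th sign restricts the integral to the hyperplane $(x+\xi,C_j)=0$. Thus
$$dE_F=2\sum_{j\in F}E^{(j)}_{F\setminus j}(x_{\perp j})\,d\eta((x,\underline C_j)),$$
where $E^{(j)}$ refers to the link. Twice the $s_j$-derivative of the polynomial (2.2) is the polynomial of the link. So $d\hat\Phi$ is also given by (4.1), and $I-\hat\Phi$ is constant.

For a generic negative $x$ and $t\to\infty$, we have $\hat\Phi(tx)\to\Lambda(x)=0$. Also $I(tx)\to0$, since $\operatorname{pr}_zx$ has no zero on the compact chain $S$. Hence the constant is $0$. ∎

Now let the cusps be rational. We separate the scaling of the kernel from $\tau$ by putting
$$\Theta(\tau,\zeta,t)=\sum_{x\in\mu+L}\hat\Phi\big(\sqrt t(x+a)\big)e((x,\zeta))\,\mathbf q^{Q(x)}=\sum_nR_n(\zeta,v,t)\,\mathbf q^n,\tag{4.2}$$
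still with $a=\operatorname{Im}\zeta/v$. Then (3.1) is the case $t=v$. For $a\in V$ put
$$G_n(x;a,t)=\Delta\big[1_n\,\hat\Phi(\sqrt t(\,\cdot+a))\big](x).$$
Let $\delta(x)$ be the minimum of $1$ and the distances from $x$ to the hyperplanes $u^\perp$, $u\in\mathcal U$. The letters $c$ and $K$ denote positive constants, which may change from one occurrence to the next.

The following estimates are proved in Section 5.

**Proposition 4.2.** *In (a) and (b), let $v$ lie in a compact subset of $(0,\infty)$. The bounds there are uniform in $t\ge\frac34v$.*

*(a) If $\delta(x+a)>0$, the term of index $x$ in (4.2) has modulus at most*
$$K\exp\big(2\pi vQ(a)-c\,\delta(x+a)\,|x+a|\big).$$
*The same holds with $\Lambda$ or $\Phi$ in place of $\hat\Phi$. For $\mathcal C_\epsilon$, the bound $Ke^{2\pi vQ(a)}$ holds uniformly in $\epsilon$.*

*(b) For fixed $v$, the mean of $|\Theta|$ over $\operatorname{Re}\zeta\in V/L^\vee$ is at most $e^{2\pi vQ(a)}$ times an integrable function of $a\in V/L$. The same holds for each $R_n$.*

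*(c) There is $\delta_1>0$ such that the following holds for $|a|\le\delta_1$, $t>0$ and all $n$, $x$. The function $G_n(x;a,t)$ is a linear combination of at most $K$ functions $E_B(\sqrt t(x'+a))$, with $B$ definite and $|x'-x|\le K$. The coefficients are bounded by $K$ and independent of $(a,t)$. Moreover*
$$|G_n(x;a,t)|\le K\min\big(1,e^{4\pi tY}\big),\qquad Y=n+\tfrac1{10}|n|-c|x|+K,\tag{4.3}$$
*and $|G_n(x;0,t)|\le Ke^{4\pi tn}$.*

The next identity, a relative of Mehler's formula, connects the theta integral with the elliptic variable. Let $\gamma_\epsilon(\zeta)=(\epsilon v)^{-m}e^{-\pi|\zeta|^2/(\epsilon v)}$, a probability density on $V_{\mathbb C}$.

**Proposition 4.3.** *For $0<\epsilon\le\frac12$ and $r=(1-\epsilon)/(1+\epsilon)$,*
$$\int_{rS}\theta_\mu(\tau,\varphi_{KM})=\int_{V_{\mathbb C}}\Theta\Big(\tau,\zeta,\frac v{1+\epsilon^2}\Big)\,\gamma_\epsilon(\zeta)\,d\zeta .$$

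*Proof.* Write $\zeta=\sqrt v(\alpha+i\beta)$, $X=\sqrt v\,x$ and $\lambda=(1+\epsilon^2)^{-1/2}$. Since $2\pi vQ(a)\le\pi|\beta|^2$, the right side converges absolutely by Proposition 4.2(b).

For almost all $\beta$, part (a) allows us to integrate over $\alpha$ termwise. This produces a factor $e^{-\pi\epsilon|X|^2}$, after which (a) also allows us to integrate over $\beta$ termwise. The coefficient of $\mathbf q^{Q(x)}$ in the term of index $x$ becomes
$$\epsilon^{-m/2}\int_V\hat\Phi(\lambda(X+\beta))\,e^{-\pi|\beta|^2/\epsilon-2\pi(X,\beta)-\pi\epsilon|X|^2}\,d\beta .$$
The exponent equals $-\pi|\beta+\epsilon X^*|^2/\epsilon$. So this is $\mathbb E\,\hat\Phi(\lambda(X-\epsilon X^*+\beta'))$, where $\beta'$ is centred Gaussian with variance $\epsilon/2\pi$ in each direction.

The contribution of $E_F$ is the expected product of the signs of the Gaussian variables
$$(X-\epsilon X^*,C_j)+(\beta',C_j)+\xi_j/\lambda,\qquad j\in F.$$
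Their means are $(X,C_j-\epsilon C_j^*)$, and their covariances are
$$\frac{\epsilon}{2\pi}(C_i,C_j^*)-\frac{1+\epsilon^2}{4\pi}(C_i,C_j)=-\frac1{4\pi}\big(C_i-\epsilon C_i^*,\;C_j-\epsilon C_j^*\big).$$
The result is therefore the kernel $\hat\Phi$ of $\mathcal C_\epsilon$, evaluated at $X$. Now apply Proposition 4.1. ∎

To let $\epsilon\to0$ we need to know that mean values exist despite the poles. Let $\Pi_0\ne0$ be a homogeneous polynomial of degree $k$ on $V_{\mathbb C}$, and fix $\rho>0$. Let $\mathcal H$ be the space of smooth functions $h$ on $\mathbb B_{2\rho}$ such that $h/\Pi_0$ is locally integrable in the interior. Let $h^{(k)}$ be the part of the Taylor series of $h$ at $0$ that has degree $k$ in $\zeta$ and degree $0$ in $\bar\zeta$.

**Lemma 4.4.** *The space $\mathcal H$ is closed in $C^\infty(\mathbb B_{2\rho})$. If $h\in\mathcal H$, then $h^{(k)}\in\mathcal H$. For $s\le\rho$, the averages of $h/\Pi_0$ and $h^{(k)}/\Pi_0$ over $\mathbb B_s$ differ by $O(s\|h\|_{C^l})$, for some $l$ independent of $h$.*

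The second average does not depend on $s$. Thus $\mathrm M[h/\Pi_0]$ exists and is a linear function of the $k$-jet of $h$ at $0$.

*Proof.* We first show that for each $s<2\rho$ there is an $l$ with
$$\|h/\Pi_0\|_{L^1(\mathbb B_s)}\le K\|h\|_{C^l}\qquad(h\in\mathcal H).\tag{4.4}$$
By [Hi], there is a proper modification of $V_{\mathbb C}$ on which $\Pi_0$ and the Jacobian are locally units times monomials. Cover the preimage of $\mathbb B_s$ by finitely many small polydiscs. In each, the integrand is comparable to $|\tilde h(w)|\prod|w_i|^{-k_i}$, where $k_i\in\mathbb Z$ and $\tilde h$ is the pullback of $h$.

Integrability forces $\tilde h$ to vanish to order at least $k_i-1$ along $w_i=0$. Otherwise its leading Taylor term in $w_i,\bar w_i$ would give a divergent integral. By Taylor's theorem, applied in one variable after another, the integrand is at most $K\|h\|_{C^l}\prod|w_i|^{-1}$. This proves (4.4), and Fatou's lemma then shows that $\mathcal H$ is closed.

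For $0<s\le1$ put
$$h_s(\zeta)=\frac{s^{-k}}{2\pi}\int_0^{2\pi}e^{-ik\phi}\,h(se^{i\phi}\zeta)\,d\phi .$$
Then $h_s\in\mathcal H$, and the average of $h_s/\Pi_0$ over $\mathbb B_\rho$ equals that of $h/\Pi_0$ over $\mathbb B_{s\rho}$. Of the Taylor terms of degree at most $k$, only $h^{(k)}$ survives the integration over $\phi$. Hence $\|h_s-h^{(k)}\|_{C^l}\ll s\|h\|_{C^{l+k+1}}$ for every $l$. It follows that $h^{(k)}\in\mathcal H$, and (4.4) applied to $h_s-h^{(k)}$ finishes the proof. ∎

**Proof of Theorem 3.1.** (i) Convergence and local integrability follow from Proposition 4.2(a) and (b).

By Proposition 4.1, the series (3.1) for $\mathcal C_\epsilon$ is the Jacobi theta series of a Schwartz function of weight $m/2$, so it satisfies the Jacobi transformation law. As $\epsilon\to0$, its terms converge almost everywhere to those for $\mathcal C$, and they are bounded by $Ke^{2\pi vQ(a)}$. Integration against a test function in $\operatorname{Re}\zeta$ produces rapid decay in $x$. So the series converge to (3.1) as distributions in $\zeta$. The law therefore holds for $\mathcal C$ almost everywhere, and by continuity wherever both sides lie in the domain of convergence.

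(ii) Put $\Pi=\prod_u(1-e((u,\zeta)))$ and $\Pi_0=\prod_u(u,\zeta)$. Their quotient is a unit near $0$, so Lemma 4.4 applies to quotients by $\Pi$ if $\rho$ is small. Almost everywhere,
$$\Pi\,R_n=h_n,\qquad h_n:=\sum_xG_n(x;a,t)\,e((x,\zeta)).$$
We use the interpolation inequality
$$\|G\|_{C^l}\ll\|G\|_{C^0}^{9/10}\,\|G\|_{C^{10l}}^{1/10},\tag{4.5}$$
valid on any fixed convex body.

Fix $v_0>0$, and consider the body $|a|\le\delta_1$, $\frac34v_0\le t\le\frac54v_0$. By Proposition 4.2(c) and (4.5),
$$\|G_n(x;\cdot,\cdot)\|_{C^l}\ll(1+|x|)^l\min\big(1,e^{2.7\pi v_0Y}\big).$$
For $n<0$ bound the minimum by its second entry, and for $n\ge0$ by the square root of that entry. For $|v-v_0|\le v_0/10$ this gives
$$|\mathbf q^n|\,\|G_n(x;\cdot,\cdot)\|_{C^l}\ll_l e^{-c(|n|+|x|)},$$
with $c$ independent of $l$. Hence, for $\zeta$ in a small ball, $\Pi\,\Theta=\sum_nh_n\mathbf q^n$ converges with all derivatives in $(\tau,\zeta,t)$.

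By Proposition 4.2(b) and Lemma 4.4, the averages of $\Theta$ over $\mathbb B_s$ converge as $s\to0$, uniformly for $t$ near $v$. Their limit $\mathrm M[\Theta(\tau,\cdot,t)]$ is smooth in $(\tau,t)$, and it can be computed term by term in $n$.

Let $\gamma_\epsilon(\rho)$ be the value of $\gamma_\epsilon$ on $\partial\mathbb B_\rho$, and write
$$\gamma_\epsilon=\max\big(\gamma_\epsilon-\gamma_\epsilon(\rho),0\big)+\min\big(\gamma_\epsilon,\gamma_\epsilon(\rho)\big).$$
The first summand is a positive mixture of averages over balls. As $\epsilon\to0$, its mass tends to $1$ and concentrates at radius $0$. The second summand is $o(1)\gamma_{1/2}$, so its contribution tends to $0$ by Proposition 4.2(b). Proposition 4.3 now gives
$$\lim_{r\to1}\int_{rS}\theta_\mu(\tau,\varphi_{KM})=\mathrm M[\Theta(\tau,\cdot,v)]=\sum_nA(n,v)\,\mathbf q^n,\qquad A(n,v)=\mathrm M[R_n(\cdot,v,v)].\tag{4.6}$$
Each integral over $rS$ is modular, and hence so is the limit.

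(iii) and (iv). Fix $n$ and a small $\rho$, and let $t=v\to\infty$. As a function on $\mathbb B_{2\rho}$, $G_n(x;\operatorname{Im}\zeta/v,v)$ is a bounded combination of functions $E_B(\sqrt v\,x'+\operatorname{Im}\zeta/\sqrt v)$. Its $C^l$ norms are therefore bounded uniformly in $x$ and $v$. For fixed $x$, it differs in these norms by $O(v^{-1/2})$ from the constant $\Delta(1_n\Phi)(x)$.

If $|x|\ge K(|n|+1)$ with $K$ large, then (4.3) and (4.5) bound the same norms by $O(e^{-cv|x|})$. Thus $\Delta(1_n\Phi)$ is supported in $|x|\le K(|n|+1)$, and in every $C^l$ norm
$$h_n=\sum_x\Delta(1_n\Phi)(x)\,e((x,\zeta))+O_n(v^{-1/2}).$$
By Lemma 4.4, $A(n)$ exists and $A(n,v)=A(n)+O_n(v^{-1/2})$.

The $k$-jet of this finite sum grows at most polynomially in $n$, and hence so does $A(n)$. For $n<0$ the sum is zero, by the last bound in Proposition 4.2(c). ∎

**Proof of Corollary 3.2.** In case (a), part (i) of the theorem applies for all $\zeta$ near $0$, so the mean values are ordinary values. In case (b), the only definite face is $\emptyset$. By Proposition 4.2(c), $G_n$ is then independent of $(a,t)$, so $A(n,v)=A(n)$. Holomorphy at the cusps follows from (iii). ∎

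## 5. Proof of Proposition 4.2

Let $V^\circ$ be the complement of the hyperplanes orthogonal to the cusps. The five lemmas of this section do not use the lattice.

**Lemma 5.1.** *Let $F$ be a face. On each chamber cut out by the hyperplanes orthogonal to the cusps in $W_F$, the function $E_F$ is a linear combination of the $E_B$ with $B\subset F$ definite. The same holds for the corresponding products of signs.*

*Proof.* If $F$ is not definite, choose a minimal non-definite $F'\subset F$. Its cusp is spanned by some $u=\sum_{j\in F'}\lambda_jC_j$. The variable $\sum\lambda_j\xi_j$ has variance $0$, so almost surely
$$\sum_{j\in F'}\lambda_j\big((x,C_j)+\xi_j\big)=(x,u)\ne0.$$
At least one summand has the sign of $(x,u)$. With $s_j=\operatorname{sgn}((x,C_j)+\xi_j)$, this says that
$$\prod_{j\in F'}\big(s_j-\operatorname{sgn}(\lambda_j(x,u))\big)=0.$$
Multiply by $\prod_{j\in F\setminus F'}s_j$ and take expectations. This expresses $E_F$ through smaller faces, and we conclude by induction. For products of signs, omit the $\xi_j$. ∎

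In particular $\hat\Phi$ is continuous on $V^\circ$. For a definite face $F$, let $x_F$ be the projection of $x$ to $W_F$, and let $\Lambda_F$ be the sign kernel of the link. The next lemma plays the role of the expansion in complementary error functions in [ABMP1] and [Na].

**Lemma 5.2.** *Outside a cone of measure zero,*
$$|\hat\Phi(x)|\le\sum_{F\ {\rm definite}}|F|!\;e^{4\pi Q(x_F)}\,|\Lambda_F(x-x_F)|.\tag{5.1}$$
*Consequently, with $K$ depending only on the faces and their weights,*
$$|\hat\Phi(x)|\le K\min\big(1,e^{4\pi Q(x)}\big)\qquad(x\in V^\circ).\tag{5.2}$$

*Proof.* Suppose first that there are no cusps. Integrating (4.1) along a generic ray gives
$$\hat\Phi(x)=\Lambda(x)-\sum_j\int_1^\infty\hat\Phi_j(tx_{\perp j})\,d\eta\big(t(x,\underline C_j)\big).$$
The right side of (5.1) is non-increasing along rays, and $\int_1^\infty|d\eta(ts)|\le e^{-2\pi s^2}$. So (5.1) follows by induction on $q$.

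In general, apply this to $\mathcal C_\epsilon$ for a sequence $\epsilon\to0$. For generic $x$, the left side converges, and so do the terms for which $F$ is definite in $\mathcal C$. If $W_F$ contains a cusp $\mathbb Ru$, the deformed space contains $u_\epsilon=u-\epsilon u^*$. The projection to that space then satisfies
$$-2Q(x_F)\ge\frac{(x,u_\epsilon)^2}{|(u_\epsilon,u_\epsilon)|}\longrightarrow\infty ,$$
so the term disappears. This proves (5.1).

If $\Lambda_F(x-x_F)\ne0$, then $Q(x-x_F)\ge0$ by Lemma 2.1, so $Q(x_F)\le\min(0,Q(x))$. This gives (5.2) almost everywhere, and on $V^\circ$ by continuity. ∎

We next transfer this decay from the negative cone to a neighbourhood of the null cone.

**Lemma 5.3.** *There is $c_0>0$ with the following property. Let $x\ne0$, $|Q(x)|\le c_0|x|^2$ and $\delta>0$. Then there are at most $K$ vectors $b_l$ with*
$$|b_l|\le\delta,\qquad(x,b_l)\le-c_0\delta|x|,$$
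*and a choice of signs, such that $H(0)=\sum_l\pm H(b_l)$ whenever $H$ is a sum of functions each invariant under $W_B^\perp$ for some definite face $B$.*

*Proof.* For small $c_0$, the vector $x/|x|$ stays a fixed distance away from every negative definite $W_B$. So the linear form $(x,\cdot)$ has norm $\gg|x|$ on $W_B^\perp$. After decreasing $c_0$, we can choose $b_B\in W_B^\perp$ with $\sum_B|b_B|\le\delta$ and $(x,b_B)\le-c_0\delta|x|$.

The operator $\prod_B(1-\text{translation by }b_B)$ annihilates $H$. Expand it, and take for the $b_l$ the nonempty partial sums of the $b_B$. ∎

Put $f(x)=\sup_{\lambda\ge\sqrt3/2}|\hat\Phi(\lambda x)|\,e^{-2\pi Q(x)}$. By (5.2), $f(x)\le Ke^{-\pi|Q(x)|}$ on $V^\circ$.

**Lemma 5.4.** *On $V^\circ$ we have $f(x)\le Ke^{-c\,\delta(x)|x|}$. The same bound holds for $|\Phi|e^{-2\pi Q}$ and $|\Lambda|e^{-2\pi Q}$.*

*Proof.* Put $P=c_0\delta(x)|x|/8$. We may assume that $P$ is large. We may also assume $|Q(x)|<P$, since otherwise $f(x)\le Ke^{-\pi P}$.

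By Lemma 5.1, we can apply Lemma 5.3, with $\delta=\delta(x)/2$, to $H(b)=\hat\Phi(\lambda(x+b))$. We have
$$Q(x+b_l)\le P-4P+\tfrac12\le-2P.$$
So (5.2) gives $|\hat\Phi(\lambda x)|\le Ke^{-6\pi P}$, and hence $f(x)\le Ke^{-4\pi P}$.

Letting $\lambda\to\infty$ gives the bound for $\Phi$. The same argument applies to $\Lambda$, which satisfies (5.2) by Lemma 2.1. ∎

**Lemma 5.5.** *Let $Q$ be a nondegenerate real quadratic form in $d$ variables, nonnegative on a convex polyhedral cone $\kappa$. Then $\int_{\kappa,\,|x|\le X}e^{-Q(x)}dx\ll(\log X)^d$ for $X\ge2$.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. We may assume that $\kappa$ has interior points and that $|x|^2=(x,x^*)$ is a majorant of $Q$.

Put $\psi=e^{-Q(x)-|x|^2/X^2}$, and consider the vector field $Z=x^*/|x|^2$. We have $ZQ=1$ and $\operatorname{div}Z=O(|x|^{-2})$. Also $Z|x|^2=4Q(x)/|x|^2\ge0$ on $\kappa$. Hence $-\operatorname{div}(\psi Z)\ge\psi/2$ on the part of $\kappa$ where $|x|\ge X_0$, for a fixed $X_0\ge1$. The divergence theorem gives
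$$\int_\kappa\psi\ll1+\sum_{\kappa'}\int_{\kappa',\,|x|\ge X_0}\frac{\psi}{|x|},$$
where $\kappa'$ runs over the facets.

The span of a facet has a radical of dimension at most one. Dividing by the radical and using induction, we get $\int_{\kappa',\,|x|\le2^k}e^{-Q}\ll2^kk^{d-1}$. Summing over dyadic shells gives
$$\int_\kappa\psi\ll1+\sum_{k\ge1}k^{d-1}e^{-4^{k-1}/X^2}\ll(\log X)^d.\qquad∎$$

**Proof of (a).** The term of index $x$ has modulus at most $e^{2\pi vQ(a)}f(\sqrt v(x+a))$. Apply Lemma 5.4. Uniformity for $\mathcal C_\epsilon$ follows from (5.2). ∎

**Proof of (b).** By Parseval's identity, it suffices to show that $\mathcal N^{1/2}$ is integrable on $V/L$, where
$$\mathcal N(a)=\sum_{y\in a+\mu+L}f(\sqrt v\,y)^2 .$$

By (5.1), $f^2$ is bounded almost everywhere by $K\sum_Fe^{-Q_F(x)}|\Lambda_F(x-x_F)|^2$, where
$$Q_F(x)=4\pi Q(x-x_F)-2\pi Q(x_F).$$
The form $Q_F$ is nondegenerate. It is nonnegative on the support of its term, which up to a null set is a finite union of convex polyhedral cones. Lemma 5.5 gives $\int_{|x|\le X}f^2\ll(\log X)^m$.

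Split the terms of $\mathcal N$ with $2^k\le1+|y|<2^{k+1}$ into two sums: $\mathcal N_k'$ contains those with $\delta(y)<2^{-k/2}$, and $\mathcal N_k''$ the others. By Lemma 5.4, $\mathcal N''_k\ll2^{km}\exp(-c2^{k/2})$.

The function $\mathcal N_k'$ has integral $O((k+1)^m)$. It vanishes unless some $(a,u)$ lies within $O(2^{-k/2})$ of an integer, which happens on a set of measure $O(2^{-k/2})$. By the Cauchy–Schwarz inequality,
$$\int_{V/L}(\mathcal N'_k)^{1/2}\ll2^{-k/4}(k+1)^{m/2}.$$
Summing over $k$ proves the claim. ∎

**Proof of (c).** Choose $0<\delta_0\le1$ so that $|(a,u)|<1$ for all $u\in\mathcal U$ and $|a|\le2\delta_0$. For a face $F$, split the function $1_n(x)E_F(\sqrt t(x+a))$ into parts according to the set
$$\{u\in\mathcal U\cap W_F:\ (x,u)=0\}.$$

If this set contains $u$, the corresponding part is invariant under translation by $u$. Indeed $u\perp W_F$, and $Q(x+u)=Q(x)$ when $(x,u)=0$. So this part is annihilated by $\Delta$.

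On the remaining part, all the $(x,u)$ with $u\in\mathcal U\cap W_F$ are nonzero integers. Hence $\sqrt t(x+a)$ lies in the same chamber as $x$, and Lemma 5.1 applies. This proves the first assertion, for $|a|\le2\delta_0$. In particular $G_n$ is continuous in $a$.

By definition, $G_n(x;a,t)$ is a signed sum of boundedly many values $\hat\Phi(\sqrt t(x'+a))$ with $Q(x')=n$ and $|x'-x|\le K$. Thus (5.2) gives
$$|G_n(x;a,t)|\le K\min\big(1,\;e^{4\pi t(n+(x,a)+K|a|)}\big),\tag{5.3}$$
first for generic $a$, and then for all $|a|\le2\delta_0$ by continuity. The case $a=0$ is the last assertion of (c).

It remains to prove (4.3). If $G_n(x;\cdot,t)$ is not identically zero, then $|Q(x)|\le|n|+K(|x|+1)$. So there is $K_1$ such that Lemma 5.3 applies whenever $|x|\ge K_1(|n|+1)$. Apply it with $\delta=\delta_0$ to $H(b)=G_n(x;a+b,t)$, and bound each $H(b_l)$ by (5.3). If $\delta_1\le\min(1,c_0/2)\,\delta_0$, we obtain the exponent $4\pi t(n-\frac12c_0\delta_0|x|+K)$.

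If instead $|x|<K_1(|n|+1)$, then $(x,a)\le\frac1{10}(|n|+1)-c|x|$, provided $(\delta_1+c)K_1\le\frac1{10}$. In this case (4.3) follows directly from (5.3). ∎

## 6. Signature $(p,2)$ and examples

### 6.1. Proof of Theorem 1.1

Put $\nu(j,j+1)=-\nu(j+1,j)=1$, and $\nu=0$ otherwise. By (N3), adjacent null vectors are not proportional. So (N1) and (N2) show that this is a polyhedron, whose cusps are the lines spanned by the null $C_j$.

By (N3), the planes $[C_j,(s-1)C_{j-1}+sC_{j+1}]$, $0\le s\le1$, form a path of oriented semi-negative planes. We may therefore orient $z_0$ so that all $d_\sigma=1$. Then $C_{j-1}$ and $C_{j+1}$ have opposite signs in the line $V/(V_++\mathbb RC_j)$, so $d_{\{j\}}=1$. Now (2.2) reads
$$4\Lambda=4d_\emptyset-N+\sum_js_js_{j+1}.$$
Thus $\varepsilon=4\Lambda$, $\hat\varepsilon=4\hat\Phi$ and $\mathbf w=4d_\emptyset-N$. Here $d_\emptyset$ is the winding number of the polygon $C_{1,-},\dots,C_{N,-}$ about $0$ in $z_0$; compare [Zh]. Everything except (1.2) now follows from Theorem 3.1.

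Fix $n$ and $v$. Let $g(x;a)$ be obtained from $1_n(x)\hat\Phi(\sqrt v(x+a))$ by replacing $\operatorname{sgn}(x+a,C_j)$ with $\operatorname{sgn}(x,C_j)$ for each null $C_j$. For small $a$ this changes only parts annihilated by $\Delta$, as in the proof of Proposition 4.2(c). Hence $R_n(\zeta,v,v)=R_{g(\cdot;a)}(\zeta)$, with $a=\operatorname{Im}\zeta/v$.

The formula for $dE_F$ in Section 4 gives
$$g(x;a)-g(x;0)=\sqrt{2v}\sum_{C_i\ {\rm negative}}(a,\underline C_i)\int_0^1g_i(x;sa)\,ds,$$
$$g_i(x;a)=1_n(x)\,e^{-2\pi v(x+a,\underline C_i)^2}\,(\eta_{i,i-1}+\eta_{i,i+1}).$$
Here $\eta_{ik}=\frac12\operatorname{sgn}(x,C_k)$ if $C_k$ is null, and $\eta_{ik}=\eta\big(\sqrt v\,(x+a,\underline{C_{k\perp i}})\big)$ otherwise.

Consider first the $x$ that are orthogonal to no null neighbour of $C_i$. Lemma 5.4 for the link of $i$ bounds $|g_i|$ there by
$$K\,1_n(x)\exp\big(2\pi vQ(x+a)-\pi v(x+a,\underline C_i)^2-c\,|(x+a)_{\perp i}|\big).$$
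For small $a$ this decays exponentially in $|x|$. So this part contributes $O(|\zeta|)$ to $R_n$.

Now let $C_j$ be a null neighbour of $C_i$, and let $C_k$ be the other neighbour. On $u_j^\perp$ the last factor of $g_i$ is $\eta_{ik}$. (If $x$ is orthogonal to two null neighbours, then $g_i(x;a)=0$.) Along a line $x+\mathbb Zu_j$ in $u_j^\perp$ the other factors are constant, while $\eta_{ik}$ increases from $-\frac12$ to $\frac12$, because $(u_j,C_{k\perp i})>0$ by (N3).

Since $u_j^\perp/\mathbb Ru_j$ has signature $(p-1,1)$, the form $Q(x)+(x,\underline C_i)^2+(x,C_{k\perp i})^2$ is positive definite on $u_j^\perp$. So $\Delta_{u_j}$ turns this part of $g_i$ into a function of Gaussian decay. At $a=0$ the sum of that function is
$$b_{ij}=\sum_{\substack{x\in((\mu+L)\cap u_j^\perp)/\mathbb Zu_j\\Q(x)=n}}e^{-2\pi v(x,\underline C_i)^2}.$$
We conclude that
$$R_n(\zeta,v,v)=R_{g(\cdot;0)}(\zeta)+\sqrt{2v}\sum_{(i,j)}(a,\underline C_i)\,\frac{b_{ij}+O(|\zeta|)}{-2\pi \mathrm i\,(u_j,\zeta)}+O(|\zeta|).$$

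The error terms are integrable near $0$ and have mean value $0$. We have $a=(\zeta-\bar\zeta)/2\mathrm iv$. Unitary invariance gives, for real vectors $C$ and $u\neq0$,
$$\mathrm M\Big[\frac{(\bar\zeta,C)}{(\zeta,u)}\Big]=0,\qquad\mathrm M\Big[\frac{(\zeta,C)}{(\zeta,u)}\Big]=\frac{(C,u^*)}{|u|^2}.\tag{6.1}$$
By (4.6), the regularized sum of $g(\cdot;0)$ therefore exists, and
$$A(n,v)=\sum^{\rm reg}_{Q(x)=n}\hat\Phi(\sqrt v\,x)+\frac1{2\pi\sqrt{2v}}\sum_{(i,j)}\frac{(\underline C_i,u_j^*)}{|u_j|^2}\,b_{ij}.$$
Multiplying by $4\mathbf q^n$ and summing over $n$ gives (1.2). ∎

### 6.2. Zagier's Eisenstein series

Let $L=\mathbb Z^3$ with $Q([a,b,c])=4ac-b^2$, and take
$$C_1=[0,-2,1],\quad C_2=u=[0,0,1],\quad C_3=[0,2,1],\quad C_4=[1,0,-1].$$
This $4$-gon bounds the standard fundamental domain for $\mathrm{SL}_2(\mathbb Z)$; take $z_0$ in its interior. Since $\underline C_1+\underline C_3=u/\sqrt2$, the second line of (1.2) contributes
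$$\frac1{4\pi\sqrt v}\sum_{b\in\mathbb Z}e^{-4\pi vb^2}\mathbf q^{-b^2}\tag{6.2}$$
to $\int_S\theta_0(\tau,\varphi_{KM})$.

By [Fu], this integral is a multiple of Zagier's series. Since both $x$ and $-x$ are counted, in our normalization it is
$$2\sum_{n\ge0}H(n)\,\mathbf q^n+\frac1{8\pi\sqrt v}\sum_{b\in\mathbb Z}\beta(4\pi b^2v)\,\mathbf q^{-b^2},\qquad\beta(s)=2e^{-s}-2\sqrt{\pi s}\,\operatorname{erfc}\sqrt s ,$$
where $H(n)$ is the Hurwitz class number. The term (6.2) is exactly the contribution of $2e^{-s}$.

### 6.3. A divergent series

Let $L=\mathbb Z^4$ with $Q(x)=2(x_1x_3+x_2x_4)$, and let $C_1,\dots,C_4$ be the standard basis. Conditions (N1)–(N3) hold, and
$$\varepsilon(x)=(\operatorname{sgn}x_1+\operatorname{sgn}x_3)(\operatorname{sgn}x_2+\operatorname{sgn}x_4).$$

Take $\mu=(\frac12,\frac12,0,0)$. The vectors of $\mu+L$ with $Q(x)=0$ and $\varepsilon(x)\ne0$ are those with $x_3=x_4=0$. Each contributes $\pm1$, so $\sum\varepsilon(x)\mathbf q^{Q(x)}$ does not converge absolutely.

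With $w_j=(C_j,\zeta)$, the generating function (1.1) of $1_0\Phi$ is $-1/(4\sin\pi w_1\sin\pi w_2)$. Its part of degree $0$ is $-\frac1{24}(w_1/w_2+w_2/w_1)$. By (6.1),
$$A(0)=-\frac{(C_1,C_2^*)}{24}\Big(\frac1{|C_1|^2}+\frac1{|C_2|^2}\Big).$$
By Corollary 3.2(b), this is the constant term of a holomorphic modular form of weight $2$, and it varies with $z_0$. A scalar product enters in a similar way in the regularization of exponential sums over cones by Berline and Vergne [BV] and by Guo, Paycha and Zhang [GPZ].
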